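\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\code}{\mathsf{code}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\spine}{\mathsf{sp}}
\newcommand{\EXP}{\textsc{ExpTime}}

\title{Intersection-Type Theories Complete for Lambda Models:\\ the Necessity of $\beta$-Soundness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
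We characterize the intersection-type theories whose type assignment systems are complete over \emph{$\lambda$-models}, for the inference, the simple and the F-semantics. Dezani-Ciancaglini, Honsell and Alessi solved this problem over arbitrary $\lambda$-applicative structures. Over $\lambda$-models the filter structure must also be a $\lambda$-model. The standard condition on the preorder which ensures this, \emph{$\beta$-soundness}, is known not to be necessary in general. We prove that it is necessary for every theory with finitely many axioms, for every theory with an unconstrained atom, and for every theory with infinitely many type variables, whatever its axioms and rules.

As a consequence, completeness of finitely presented theories is decidable, and it is \EXP-complete for the inference and the simple semantics. For arbitrary theories we give exact closure conditions on the preorder, and we prove that no set of first-order conditions can replace them.
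\end{abstract}

\section{Introduction}

The subtype preorder on intersection types was introduced in \cite{BCD} for the sake of a completeness theorem: the derivable typings are exactly those which hold when types are read as subsets of $\lambda$-models. Many other preorders, or \emph{type theories}, have been used since then, and one would like to recognize the complete ones by inspecting the preorder.

Dezani-Ciancaglini, Honsell and Alessi \cite{DHA} achieved this for the inference, the simple and the F-semantics. They work, however, with $\lambda$-applicative structures, in which the $\beta$-rule may fail. Their results carry over to $\lambda$-models under the additional hypothesis that the filter structure of the theory is a $\lambda$-model. That hypothesis amounts to subject reduction, which is a property of typing derivations \cite{ABD06}. The usual way of securing it is to check that the preorder is \emph{$\beta$-sound}, i.e.\ that an intersection of arrows lies below an arrow only for the evident reason. Examples in \cite{CDHL,ABD04} show that $\beta$-soundness is not necessary, and it is still treated as a merely sufficient condition \cite{BDS,DDGH}.

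In this paper we remove the additional hypothesis, and we go beyond the earlier results in three directions.

First, we prove a converse to $\beta$-soundness (Theorem~\ref{main}). Suppose that a theory has finitely many axioms, or has an atom which its axioms do not mention, or is closed under substitution for infinitely many atoms. Then it is complete over $\lambda$-models if and only if it satisfies the conditions of \cite{DHA}, has a universal type, and is $\beta$-sound. In particular, \emph{every finitely presented filter $\lambda$-model represents all continuous functions}. The idea in the finite case is that finitely many axioms cannot inspect all the components of a long tuple. An arbitrary continuous function can be hidden in a component which they overlook, and then recovered by a projection.

Second, we show that completeness of finitely presented theories is decidable in exponential time, and that this is optimal for the inference and the simple semantics (Theorem~\ref{exp}).

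Third, we determine how much can be expected of arbitrary theories. Completeness is equivalent to explicit closure conditions on the preorder (Theorem~\ref{general}), one of which quantifies over finite sets of arrows. Something of this kind is unavoidable: a complete theory can be elementarily equivalent to an incomplete one (Theorem~\ref{nonfo}).

Section~\ref{theories} introduces type theories and their presentations, and Section~\ref{models} the three semantics. Section~\ref{filters} recalls filter structures and gives a test for the representability of a function. The main theorem and the decision procedure are in Section~\ref{completeness}. Section~\ref{arbitrary} deals with arbitrary theories. Earlier work and the remaining questions are discussed in Section~\ref{final}.

\section{Intersection-type theories and their presentations}\label{theories}

\begin{definition}[Type theories]
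\emph{Types} are built with $\to$ and $\cap$ from a set of \emph{atoms} containing $\Omega$. A \emph{type theory} $\Sigma$ is a preorder $\leq$ on types for which $A\cap B$ is a greatest lower bound of $A$ and $B$, and $\Omega$ is a greatest element. It is \emph{natural} if it satisfies
\[
\begin{array}{ll}
(\eta) & A'\leq A \text{ and } B\leq B' \text{ imply } A\to B\leq A'\to B',\\[2pt]
({\to}\text{-}{\cap}) & (A\to B)\cap(A\to C)\leq A\to B\cap C,\\[2pt]
(\Omega\text{-lazy}) & A\to B\leq\Omega\to\Omega.
\end{array}
\]
The inequality $\Omega\leq\Omega\to\Omega$, which we do not assume, is called $(\Omega\text{-}\eta)$.
\end{definition}

Theories without $\Omega$ are never complete over $\lambda$-models (Remark~\ref{noomega}), so nothing is lost by excluding them.

\begin{notation}
We write $A\sim B$ for $A\leq B\leq A$. The empty intersection is $\Omega$, and $I$ always denotes a finite non-empty set. The type $\Omega\to\cdots\to\Omega\to A$, with $m$ arrows in front of $A$, is written $\Omega^m\to A$. Each type is syntactically an intersection of atoms and arrows, which we call its \emph{components}. A theory is \emph{trivial} if all its types are equivalent.
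\end{notation}

\begin{definition}[$\beta$-soundness]
A natural theory is \emph{$\beta$-sound} if
\begin{equation}\label{beta}
\bigcap_{i\in I}(A_i\to B_i)\leq C\to D
\quad\text{implies}\quad
\bigcap\{B_i\mid i\in I,\ C\leq A_i\}\leq D .
\end{equation}
\end{definition}

A \emph{path} is a type $A_1\to\cdots\to A_m\to\psi$, where $m\geq0$ and $\psi$ is an atom. Its \emph{shape} is the pair $(m,\psi)$. Define
\[
\spine(\psi)=\{(0,\psi)\},\qquad
\spine(A\cap B)=\spine(A)\cup\spine(B),
\]
\[
\spine(A\to B)=\{(m+1,\psi)\mid(m,\psi)\in\spine(B)\}.
\]
In a natural theory $A\to B\cap C\sim(A\to B)\cap(A\to C)$. Hence each type $A$ is equivalent to an intersection of paths with shapes in $\spine(A)$.

\begin{definition}[Presentations]
Let $\nabla$ be a set of inequalities between types, called \emph{axioms}. The theory \emph{presented} by $\nabla$ is the least natural theory containing $\nabla$.
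\begin{enumerate}
\item $\nabla$ is \emph{bounded} if only finitely many pairs $(m,\psi)$ with $m\geq1$ occur in the sets $\spine(U)$, where $U\leq V$ ranges over $\nabla$.
\item An atom other than $\Omega$ is \emph{spare} for $\nabla$ if it does not occur in $\nabla$.
\item An atom $\varphi$ other than $\Omega$ is a \emph{variable} of a theory if $A\leq B$ implies $A[\varphi:=C]\leq B[\varphi:=C]$ for all $A,B,C$.
\end{enumerate}
\end{definition}

Finite presentations are bounded. Boundedness does not restrict the right-hand sides of axioms, nor the types to the left of arrows. If a theory is generated by any collection of axiom schemes and rule schemes, in the sense that their metavariables range over all types, then every atom not named in the schemes is a variable.

\begin{definition}[Type assignment]
A \emph{basis} $\Gamma$ is a finite set of statements $x{:}A$ with distinct subjects. The system associated with $\Sigma$ has the axioms $\Gamma,x{:}A\vdash x:A$ and $\Gamma\vdash M:\Omega$, and the rules
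\[
\frac{\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
\frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}
\]
\[
\frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
\frac{\Gamma\vdash M:A\quad A\leq B}{\Gamma\vdash M:B}.
\]
\end{definition}

By induction on derivations, $x{:}A\vdash x:B$ holds iff $A\leq B$. Moreover one may add statements to a basis, replace its types by smaller ones, and delete statements about variables which are not free in the subject.

\section{Lambda models and set-theoretic semantics}\label{models}

We use $\lambda$-models in the sense of Hindley and Longo \cite{HL}.

\begin{definition}[$\lambda$-model]
A \emph{$\lambda$-model} is a set $\D$ with a binary operation $\cdot$ and an interpretation $\sem M_\rho\in\D$ of terms in environments, such that:
\begin{enumerate}
\item $\sem x_\rho=\rho(x)$ and $\sem{MN}_\rho=\sem M_\rho\cdot\sem N_\rho$;
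\item $\sem M_\rho$ is invariant under $\alpha$-conversion and depends only on the values of $\rho$ at the free variables of $M$;
\item $\sem{\lambda x.M}_\rho=\sem{\lambda x.N}_\rho$ whenever $\sem M_{\rho[x:=d]}=\sem N_{\rho[x:=d]}$ for all $d$;
\item $\sem{\lambda x.M}_\rho\cdot d=\sem M_{\rho[x:=d]}$.
\end{enumerate}
\end{definition}

\begin{definition}[Type interpretation]\label{interp}
A \emph{type interpretation} consists of a $\lambda$-model $\D$, a set $\Phi\subseteq\D$ containing all the values $\sem{\lambda x.M}_\rho$, and a set $\sem\psi\subseteq\D$ for each atom $\psi$, with $\sem\Omega=\D$. It is extended to types by
\[
\sem{A\cap B}=\sem A\cap\sem B,\qquad
\sem{A\to B}=\{d\in\Phi\mid d\cdot e\in\sem B\text{ for all }e\in\sem A\}.
\]
It \emph{agrees} with $\Sigma$ if $A\leq B$ implies $\sem A\subseteq\sem B$.
\end{definition}

\begin{definition}[Completeness]
We write $\Gamma\models_i M:A$ (\emph{inference semantics}) if, in every type interpretation which agrees with $\Sigma$, we have $\sem M_\rho\in\sem A$ for all $\rho$ such that $\rho(x)\in\sem B$ whenever $x{:}B\in\Gamma$. The relation $\models_s$ (\emph{simple semantics}) is obtained by requiring $\Phi=\D$. The relation $\models_F$ (\emph{F-semantics}) is obtained by requiring $\Phi$ to consist exactly of the values of abstractions.

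For $*\in\{i,s,F\}$, the theory $\Sigma$ is \emph{$*$-complete} if $\Gamma\models_*M:A$ implies $\Gamma\vdash M:A$.
\end{definition}

These are the semantics of \cite{DHA}, restricted to $\lambda$-models. The converse implication, soundness, holds for every theory by induction on derivations.

\begin{remark}\label{noomega}
The judgment $y{:}A\models_*(\lambda x.y)z:A$ is always true. It is not derivable in either of the two systems without $\Omega$ considered in \cite{DHA}, since there $z$ would have to receive a type.
\end{remark}

Over $\lambda$-applicative structures, a theory with $\Omega$ is complete iff it is natural and satisfies the appropriate one of the following \emph{side conditions} \cite[Section~5]{DHA}:
\begin{itemize}
\item[$(c_i)$] no condition;
\item[$(c_s)$] $\Omega\leq\Omega\to\Omega$;
\item[$(c_F)$] for each atom $\psi$, the type $\psi\cap(\Omega\to\Omega)$ is equivalent to a finite intersection of arrows.
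\end{itemize}
In \cite{DHA} the last condition is stated for all the types $\psi\cap(A\to B)$. By $(\Omega\text{-lazy})$ this makes no difference.

\section{Filter structures and representable functions}\label{filters}

Throughout this section $\Sigma$ is natural.

\begin{definition}[Filter structure]
A \emph{filter} is an upward closed set of types which contains $\Omega$ and is closed under $\cap$. We write $\F$ for the set of filters and $\up S$ for the filter generated by $S$. The least filter is $\bot=\up\Omega$, and $\top$ is the filter of all types. For $X,Y\in\F$ and Scott continuous $f:\F\to\F$ put
\[
X\cdot Y=\up\{B\mid A\to B\in X\text{ for some }A\in Y\},\qquad
G(f)=\up\{A\to B\mid B\in f(\up A)\}.
\]
Terms are interpreted by $\sem x_\rho=\rho(x)$, $\sem{MN}_\rho=\sem M_\rho\cdot\sem N_\rho$ and $\sem{\lambda x.M}_\rho=G(X\mapsto\sem M_{\rho[x:=X]})$. The functions $X\mapsto\sem M_{\rho[x:=X]}$ are called \emph{definable}. If $\F$ is a $\lambda$-model with this interpretation, we say that $\Sigma$ \emph{induces a $\lambda$-model}.
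\end{definition}

We need the following standard facts; see \cite[Section~4]{DHA}.

\begin{proposition}\label{basic}
\hfill
\begin{enumerate}
\item $\F$ is an algebraic lattice whose compact elements are the principal filters. Application, $G$ and all definable functions are continuous.
\item If $X$ contains an arrow, then $X\cdot Y=\{B\mid A\to B\in X\text{ for some }A\in Y\}$. In particular, $B\in X\cdot\up A$ iff $A\to B\in X$. If $X$ contains no arrow, then $X\cdot Y=\bot$.
\item $A\in\sem M_\rho$ iff $\Gamma\vdash M:A$ for some $\Gamma$ such that $B\in\rho(x)$ whenever $x{:}B\in\Gamma$.
\end{enumerate}
\end{proposition}

Every $G(f)$ contains $\Omega\to\Omega$, so the first case of (2) applies to the values of abstractions. It also follows from (2) that
\[
\varepsilon(X):=G(Y\mapsto X\cdot Y)=\sem{\lambda y.xy}_{[x:=X]}
\]
is the filter generated by $\Omega\to\Omega$ and the arrows in $X$.

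\begin{definition}[Representability]
A continuous function $f$ is \emph{representable} if $G(f)\cdot X=f(X)$ for all $X$.
\end{definition}

It suffices to test this equation on principal filters, and the inclusion $\supseteq$ always holds. So $f$ is representable iff $C\to D\in G(f)$ implies $D\in f(\up C)$, that is, iff
\begin{equation}\label{rep}
\bigcap_{i\in I}(A_i\to B_i)\leq C\to D\ \text{ and }\ B_i\in f(\up A_i)\text{ for all }i\in I
\quad\text{imply}\quad D\in f(\up C).
\end{equation}
The next lemma is essentially in \cite{CDHL}.

\begin{lemma}\label{known}
\hfill
\begin{enumerate}
\item $\Sigma$ induces a $\lambda$-model iff all definable functions are representable. In that case the representable functions are closed under composition.
\item $\Sigma$ is $\beta$-sound iff all continuous functions are representable. Hence $\beta$-sound theories induce $\lambda$-models.
\end{enumerate}
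\end{lemma}

\begin{proof}
(1) The first three conditions for a $\lambda$-model hold in $\F$ by construction, and the fourth says that definable functions are representable. If $f$ and $g$ are representable, then $f\circ g$ is defined by the term $u(vx)$ with $u:=G(f)$ and $v:=G(g)$.

(2) Clearly (\ref{beta}) implies (\ref{rep}) for every $f$. Conversely, (\ref{beta}) follows from (\ref{rep}) for $f(X)=\up\{B_i\mid A_i\in X\}$.
\end{proof}

To prove that a function is representable we shall inspect only the axioms of a presentation.

\begin{definition}
Let $f$ be continuous and let $\Theta$ be a set of atoms containing $\Omega$. Then $Q(f,\Theta)$ is the set of types whose atomic components belong to $\Theta$ and whose arrow components $A\to B$ satisfy $B\in f(\up A)$.
\end{definition}

If $h$ is representable and $\Theta$ is the set of atoms in $G(h)$, then $Q(h,\Theta)=G(h)$, because a type belongs to a filter iff all its components do.

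\begin{lemma}[Representability test]\label{test}
Let $\Sigma$ be presented by $\nabla$, and let $Q=Q(f,\Theta)$. Suppose that $Q$ \emph{respects} $\nabla$, i.e.\ that $U\in Q$ implies $V\in Q$ for every axiom $U\leq V$. Then $Q$ is a filter, $G(f)\subseteq Q$, and $f$ is representable.
\end{lemma}

\begin{proof}
We have $\Omega\in Q$, and $A\cap B\in Q$ iff $A,B\in Q$. We show by induction on the derivation of $U\leq V$ that $U\in Q$ implies $V\in Q$. The laws for preorders, $\cap$ and $\Omega$ are immediate, and $\nabla$ is covered by the hypothesis. The axioms $(\Omega\text{-lazy})$ and $({\to}\text{-}{\cap})$ are respected because the values of $f$ are filters. For $(\eta)$, let $A'\leq A$, $B\leq B'$ and $B\in f(\up A)$. Then $B\in f(\up A')$ by monotonicity, so $B'\in f(\up A')$.

Thus $Q$ is a filter. It contains the generators of $G(f)$, so $C\to D\in G(f)$ implies $C\to D\in Q$, that is, $D\in f(\up C)$.
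\end{proof}

\begin{lemma}[Locality]\label{local}
Let $\Sigma$ be presented by $\nabla$. Let $P$ be a set of types, closed under subterms, which contains $\Omega\to\Omega$ and both sides of each axiom. Suppose that (\ref{beta}) holds whenever the arrows $A_i\to B_i$ and $C\to D$ belong to $P$. Then $\Sigma$ is $\beta$-sound. Moreover, for continuous $f$, every atom in $G(f)$ belongs to
\[
X_f=\up\{A\to B\in P\mid B\in f(\up A)\}.
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of atoms in $X_f$. By the hypothesis, an arrow $C\to D\in P$ belongs to $X_f$ iff $D\in f(\up C)$. So $Q(f,\Theta)$ and $X_f$ contain the same elements of $P$, and therefore $Q(f,\Theta)$ respects $\nabla$. By Lemma~\ref{test}, $f$ is representable and the atoms in $G(f)$ lie in $\Theta$. Conclude by Lemma~\ref{known}(2).
\end{proof}

\section{Completeness over lambda models}\label{completeness}

We begin by reducing completeness to a property of $\F$. The sufficiency half is observed in \cite{DHA}, and for the simple semantics in \cite{CDHL}. We include the whole argument, since it is short.

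\begin{proposition}\label{reduction}
A type theory is $*$-complete iff it is natural, satisfies $(c_*)$, and induces a $\lambda$-model.
\end{proposition}

\begin{proof}
($\Rightarrow$) If $\sem A\subseteq\sem B$ in all the relevant interpretations, then $x{:}A\vdash x:B$ by completeness, so $A\leq B$. This gives $(\eta)$, $({\to}\text{-}{\cap})$ and $(\Omega\text{-lazy})$, and also $(c_s)$ when $*=s$.

Let $*=F$ and $U=\psi\cap(\Omega\to\Omega)$. If $\rho(x)$ is the value of an abstraction, then $\sem{\lambda y.xy}_\rho=\rho(x)$. Hence $x{:}U\models_F\lambda y.xy:U$. Completeness and Proposition~\ref{basic}(3) give $U\in\varepsilon(\up U)$. So $U$ is equivalent to a finite intersection of arrows.

Finally let $f(X)=\sem M_{\rho[x:=X]}$ and $A\to B\in G(f)$. Then $\Gamma\vdash\lambda x.M:A\to B$ for some $\Gamma$ as in Proposition~\ref{basic}(3), and we may assume that $x$ is not a subject of $\Gamma$. So $\Gamma,x{:}A\vdash(\lambda x.M)x:B$. By soundness $\Gamma,x{:}A\models_*M:B$, and by completeness $B\in f(\up A)$. Thus definable functions are representable.

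($\Leftarrow$) In the $\lambda$-model $\F$ take $\Phi=\{X\mid\Omega\to\Omega\in X\}$ and $\sem\psi=\{X\mid\psi\in X\}$. Induction on $A$, using Proposition~\ref{basic}(2), gives $\sem A=\{X\mid A\in X\}$. So this interpretation agrees with $\Sigma$. Under $(c_s)$ we have $\Phi=\F$. Under $(c_F)$ every $X\in\Phi$ is generated by its arrows, so $X=\varepsilon(X)$ is the value of an abstraction.

Suppose $\Gamma\models_*M:A$. Put $\rho(x)=\up B$ for $x{:}B\in\Gamma$, and $\rho(x)=\bot$ for the other variables. Then $A\in\sem M_\rho$, and $\Gamma\vdash M:A$ follows by Proposition~\ref{basic}(3).
\end{proof}

We now derive $\beta$-soundness from the assumption that $\F$ is a $\lambda$-model. Call $B$ a \emph{target} of $\nabla$ if some $A\to B$ is a component of the left-hand side of an axiom. The key point is that it suffices to encode filters in a way which the targets cannot detect.

\begin{lemma}[Coding Lemma]\label{coding}
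Let $\Sigma$ be presented by $\nabla$ and induce a $\lambda$-model. Suppose there are a continuous function $\code$ and a representable function $\dec$ on $\F$ such that
\begin{enumerate}
\item $\dec(\code(X))=X$ for all $X$;
\item every target of $\nabla$ which belongs to $\code(\top)$ belongs to $\code(\bot)$.
\end{enumerate}
Then $\Sigma$ is $\beta$-sound.
\end{lemma}

\begin{proof}
Let $f$ be continuous and put $g=\code\circ f$. Let $h$ be the constant function with value $\code(\bot)$. It is definable, hence representable. If $\Theta$ is the set of atoms in $G(h)$, then
\[
G(h)=Q(h,\Theta)\subseteq Q(g,\Theta),
\]
because $h(X)\subseteq g(X)$ for all $X$.

Let $U\leq V$ be an axiom with $U\in Q(g,\Theta)$. For each arrow component $A\to B$ of $U$, the target $B$ belongs to $g(\up A)\subseteq\code(\top)$. By (2) it belongs to $\code(\bot)=h(\up A)$. Hence $U\in Q(h,\Theta)=G(h)$. Since $G(h)$ is a filter, $V\in G(h)\subseteq Q(g,\Theta)$.

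By Lemma~\ref{test}, $g$ is representable, and so is $f=\dec\circ g$. Conclude by Lemma~\ref{known}(2).
\end{proof}

\begin{proposition}[Bounded presentations]\label{bounded}
If $\Sigma$ has a bounded presentation and induces a $\lambda$-model, then it is $\beta$-sound.
\end{proposition}

\begin{proof}
There is a finite set $S$ of shapes such that $\spine(B)\subseteq S$ for every target $B$. Choose $k$ with $m\leq k$ for all $(m,\psi)\in S$, and let $N=|S|+1$. For $X_1,\dots,X_N\in\F$ put
\[
\langle X_1,\dots,X_N\rangle=\sem{\lambda y_1\ldots y_kz.\,z\,x_1\cdots x_N}_{[x_1:=X_1,\dots,x_N:=X_N]}.
\]
For $0\leq j\leq N$, let $T_j$ be the tuple whose first $j$ entries are $\top$ and whose other entries are $\bot$. Then $T_0\subseteq T_1\subseteq\cdots\subseteq T_N$. There are fewer than $N$ types $\Omega^m\to\psi$ with $(m,\psi)\in S$. So, for some $j\geq1$, the filters $T_{j-1}$ and $T_j$ contain the same types of this form.

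Let $T$ be any tuple and $m\leq k$. Since $\F$ is a $\lambda$-model, applying $T$ to at most $k$ arguments yields the value of an abstraction, and this value does not depend on the arguments. By Proposition~\ref{basic}(2),
\[
A_1\to\cdots\to A_m\to\psi\in T
\iff\psi\in T\cdot\up A_1\cdots\up A_m
\iff\Omega^m\to\psi\in T .
\]
So $T_{j-1}$ and $T_j$ contain the same paths with shapes in $S$, and hence the same targets. Define
\[
\code(X)=\langle\underbrace{\top,\dots,\top}_{j-1},X,\bot,\dots,\bot\rangle,\qquad
\dec(X)=X\cdot\underbrace{\bot\cdots\bot}_{k}\cdot\sem{\lambda x_1\ldots x_N.x_j}.
\]
Both functions are definable, and $\dec\circ\code$ is the identity. As $\code(\bot)=T_{j-1}$ and $\code(\top)=T_j$, Lemma~\ref{coding} applies.
\end{proof}

\begin{proposition}[A spare atom]\label{spare}
If $\Sigma$ has a presentation with a spare atom and induces a $\lambda$-model, then it is $\beta$-sound.
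\end{proposition}

\begin{proof}
Let $\varphi$ be spare for $\nabla$. Call a type \emph{plain} if $\varphi$ does not occur in it. Let $f$ be constantly $\top$ and let $\Theta_0$ consist of all atoms except $\varphi$. Then $Q(f,\Theta_0)$ contains all plain types, so it respects $\nabla$ and is a filter. It omits $\varphi$. Hence $A\not\leq\varphi$ for all plain $A$.

For $Y\in\F$ define $s_Y(X)=Y$ if $\varphi\in X$, and $s_Y(X)=\bot$ otherwise. Put $\code(Y)=G(s_Y)$, which is continuous in $Y$. The constant function $s_\bot$ is representable. So, if $\Theta$ is the set of atoms in $\code(\bot)$, we have $Q(s_\bot,\Theta)=\code(\bot)$.

For plain $A$ we have $s_Y(\up A)=\bot$. Hence $Q(s_Y,\Theta)$ contains the same plain types as the filter $\code(\bot)$, and so it respects $\nabla$. By Lemma~\ref{test}, $s_Y$ is representable and $\code(Y)\subseteq Q(s_Y,\Theta)$. The former gives $\code(Y)\cdot\up\varphi=Y$. The latter shows that every plain type in $\code(Y)$, in particular every target, belongs to $\code(\bot)$. Apply Lemma~\ref{coding} with $\dec(X)=X\cdot\up\varphi$.
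\end{proof}

For theories with variables we cannot refer to a presentation, since the axioms are arbitrary. We use substitution instead. If $\Sigma$ induces a $\lambda$-model, then (\ref{rep}) for constant functions and for the identity gives:
\begin{align}
&\textstyle\bigcap_{i\in I}(A_i\to B_i)\leq C\to D\quad\text{implies}\quad\bigcap_{i\in I}B_i\leq D;\label{const}\\
&\textstyle\bigcap_{i\in I}(A_i\to A_i)\leq C\to D\quad\text{implies}\quad C\leq D.\label{ident}
\end{align}

\begin{lemma}\label{vars}
Let $\Sigma$ be non-trivial, have infinitely many variables, and induce a $\lambda$-model. Let $\varphi_i$ $(i\in I)$ be distinct variables. If $\bigcap_{i\in I}\varphi_i\leq W$, then $W\sim\bigcap_{j\in J}\varphi_j$ for some $J\subseteq I$.
\end{lemma}

\begin{proof}
Since $W$ is equivalent to an intersection of paths, we may assume that $W=A_1\to\cdots\to A_m\to\psi$.

Suppose that $\psi$ is none of the $\varphi_i$. Substituting $\Omega$ for each $\varphi_i$ gives $\Omega\leq A'_1\to\cdots\to A'_m\to\psi$. An inequality $\Omega\leq C\to D$ implies $\Omega\to\Omega\leq C\to D$, and hence $\Omega\leq D$ by (\ref{const}). So $\psi\sim\Omega$. If $m\geq1$, we also obtain $(\Omega\text{-}\eta)$ from $(\Omega\text{-lazy})$. In either case $W\sim\Omega$.

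Suppose that $\psi$ is one of the $\varphi_i$. We must show that $m=0$, so assume $m\geq1$. Take a further variable $\varphi$ and substitute $\Omega^m\to\varphi$ for each $\varphi_i$. This gives
\[
\Omega^m\to\varphi\leq A'_1\to\cdots\to A'_m\to\Omega^m\to\varphi .
\]
Applying (\ref{const}) $m$ times we get $\varphi\leq\Omega^m\to\varphi$, and so $A\leq\Omega^m\to A$ for every $A$. Thus $X\subseteq X\cdot\bot\cdots\bot$, with $m$ arguments, for every filter $X$.

For $X=\sem{\lambda y_1\ldots y_m.y_1}$ this yields $X=\bot$. Hence $X\subseteq X'$, where $X'=\sem{\lambda y_1\ldots y_m.z}_{[z:=\bot]}$. Apply both to $\top,\bot,\dots,\bot$. We get $\top\subseteq\bot$, contrary to non-triviality.
\end{proof}

\begin{proposition}[Type variables]\label{variables}
If $\Sigma$ has infinitely many variables and induces a $\lambda$-model, then it is $\beta$-sound.
\end{proposition}

\begin{proof}
Trivial theories are $\beta$-sound, so let $\Sigma$ be non-trivial. Suppose $\bigcap_{i\in I}(A_i\to B_i)\leq C\to D$, and choose distinct variables $\varphi_i$ $(i\in I)$ which do not occur in this inequality. Put
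\[
V=\bigcap_{i\in I}(A_i\to\varphi_i),\qquad U=\bigcap_{i\in I}(\varphi_i\to B_i).
\]
The function $f(X)=\up U\cdot(\up V\cdot X)$ is definable, and $B_i\in f(\up A_i)$ for all $i$. So $D\in f(\up C)$ by (\ref{rep}). By Proposition~\ref{basic}(2) there is a type $W$ with
\[
V\leq C\to W\qquad\text{and}\qquad U\leq W\to D .
\]
By (\ref{const}), $\bigcap_{i\in I}\varphi_i\leq W$. By Lemma~\ref{vars} we may take $W=\bigcap_{j\in J}\varphi_j$ with $J\subseteq I$.

In the first inequality substitute $A_i$ for each $\varphi_i$. Then (\ref{ident}) gives $C\leq\bigcap_{j\in J}A_j$. In the second substitute $B_i$ for each $\varphi_i$. Then (\ref{ident}) gives $\bigcap_{j\in J}B_j\leq D$. This proves (\ref{beta}).
\end{proof}

Together with Lemma~\ref{known} and Proposition~\ref{reduction}, Propositions~\ref{bounded}, \ref{spare} and~\ref{variables} yield our main result. Recall that only natural theories can be complete.

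\begin{theorem}[Completeness and $\beta$-soundness]\label{main}
Let $\Sigma$ be a natural theory which satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] it has a finite presentation or, more generally, a bounded one;
\item[(b)] it has a presentation with a spare atom;
\item[(c)] it has infinitely many variables.
\end{enumerate}
Then $\Sigma$ induces a $\lambda$-model iff it is $\beta$-sound. For each $*\in\{i,s,F\}$, it is $*$-complete iff it is $\beta$-sound and satisfies $(c_*)$.
\end{theorem}

The theorem also explains what $\beta$-soundness means for an arbitrary natural theory $\Sigma$. Let $\Sigma[\varphi]$ be the theory with one new atom $\varphi$ which is presented by the inequalities of $\Sigma$.

\begin{corollary}
A natural theory $\Sigma$ is $\beta$-sound iff $\Sigma[\varphi]$ is $i$-complete.
\end{corollary}

\begin{proof}
Substituting $\Omega$ for $\varphi$ in derivations shows that $\Sigma[\varphi]$ is conservative over $\Sigma$. So, by Lemma~\ref{local} with $P$ the set of types of $\Sigma$, one of the two theories is $\beta$-sound iff the other is. Now apply Theorem~\ref{main}(b).
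\end{proof}

Completeness quantifies over all terms and all $\lambda$-models. Nevertheless, for finite presentations Theorem~\ref{main} makes it decidable.

\begin{theorem}[Complexity of completeness]\label{exp}
Given a finite set of atoms and a finite set $\nabla$ of axioms, one can decide in exponential time whether the theory presented by $\nabla$ is $*$-complete. For $*=i$ and $*=s$ the problem is \EXP-complete.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $P$ consist of the atoms, $\Omega\to\Omega$, and the subterms of the axioms. Let $\cl(S)\subseteq P$, for $S\subseteq P$, be the least family of sets closed under the following rules:
\begin{enumerate}
\item $S\cup\{\Omega\}\subseteq\cl(S)$, and $S'\subseteq\cl(S)$ implies $\cl(S')\subseteq\cl(S)$.
\item For $A\cap B\in P$, we have $A\cap B\in\cl(S)$ iff $A,B\in\cl(S)$.
\item For an axiom $U\leq V$, if $U\in\cl(S)$ then $V\in\cl(S)$.
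\item Suppose that $\cl(S)$ contains an arrow, $C\to D\in P$ and $D\in\cl(S')$. Suppose also that for each $B\in S'$ there is $A\in\cl(\{C\})$ with $A\to B\in\cl(S)$. Then $C\to D\in\cl(S)$.
\end{enumerate}
These are monotone rules on $|P|\,2^{|P|}$ membership statements, so iteration computes $\cl$ in exponential time. We claim that, for $A\in P$,
\[
A\in\cl(S)\iff\textstyle\bigcap S\leq A .
\]
The implication from left to right follows by induction on the rules. For the converse, consider the sets $x\subseteq P$ with $\cl(x)=x$, and put
\[
x\cdot y=\cl(\{B\mid A\to B\in x\text{ for some }A\in y\}).
\]
Let $\Phi$ consist of those $x$ which contain an arrow, and let $\sem\psi=\{x\mid\psi\in x\}$. The clauses of Definition~\ref{interp} make sense in this applicative structure, and they validate the laws of natural theories.

By induction, $\sem A=\{x\mid A\in x\}$ for all $A\in P$. Indeed, $C\to D\in x$ clearly implies $x\in\sem{C\to D}$. If $x\in\sem{C\to D}$, then $x\in\Phi$ and $D\in x\cdot\cl(\{C\})$, so $C\to D\in x$ by rule~4. By rule~3 the axioms are therefore valid too. Thus $\bigcap S\leq A$ implies $\cl(S)\in\sem A$, which proves the claim.

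By Lemma~\ref{local}, $\beta$-soundness can now be decided by testing (\ref{beta}) on all sets of arrows in $P$. Condition $(c_s)$ says that $\Omega\to\Omega\in\cl(\emptyset)$. For a $\beta$-sound theory, $(c_F)$ holds iff $\psi\in\cl(S_\psi)$ for each atom $\psi$, where $S_\psi$ is the set of arrows in $\cl(\{\psi,\Omega\to\Omega\})$. This condition is clearly sufficient. For its necessity, let $X=\up(\psi\cap(\Omega\to\Omega))$ and $f(Y)=X\cdot Y$. Under $(c_F)$ we have $\psi\in\varepsilon(X)=G(f)$, so $\psi\in X_f=\up S_\psi$ by Lemma~\ref{local}. The upper bound follows from Theorem~\ref{main}.

\emph{Lower bound.} We use the description logic $\mathcal{FL}_0$. Its concepts are built from the universal concept and concept names by conjunction and by $\forall r.A$, where $r$ is a role name. An interpretation on a set $\Delta$ assigns subsets to concept names and binary relations to roles. The concept $\forall r.A$ holds at a point if $A$ holds at all its $r$-successors. It is \EXP-complete to decide whether a finite set $\mathcal T$ of concept inclusions entails an inclusion $U\sqsubseteq V$ \cite{BBL}.

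Regard concept names and roles as atoms. Read the universal concept as $\Omega$, conjunction as $\cap$, and $\forall r.A$ as $r\to A$. Take two more atoms $\kappa,\chi$. Let $\Sigma_0$ be presented by $(\Omega\text{-}\eta)$ and
\[
\kappa\leq r\to\kappa\quad(r\text{ a role}),\qquad
\kappa\cap A\leq B\quad(A\sqsubseteq B\text{ in }\mathcal T).
\]
Let $\Sigma_1$ have the further axiom $\chi\to\kappa\cap U\leq\chi\to V$. For every continuous $f$, the set $Q(f,\{\Omega\})$ respects the axioms of $\Sigma_0$, since it contains $\Omega\to\Omega$ and no type with component $\kappa$. So $\Sigma_0$ is $\beta$-sound.

Suppose that $\mathcal T$ entails $U\sqsubseteq V$. Let $\Delta$ be the set of filters of $\Sigma_0$ which contain $\kappa$. Give $X$ the unique $r$-successor $X\cdot\up r\in\Delta$, and let a concept name hold at $X$ iff it belongs to $X$. Then any concept holds at $X$ iff it belongs to $X$, so $\mathcal T$ is satisfied. Taking $X=\up(\kappa\cap U)$ gives $\kappa\cap U\leq V$ in $\Sigma_0$. Hence $\Sigma_1=\Sigma_0$, which is $i$-complete and $s$-complete.

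Otherwise, take a model $\Delta$ of $\mathcal T$ with a point satisfying $U$ but not $V$. Interpret types as subsets of the disjoint union of $\Delta$ and the set of roles. The atom $\Omega$ denotes the whole set, $\kappa$ denotes $\Delta$, $\chi$ denotes $\emptyset$, a role $r$ denotes $\{r\}$, and concept names keep their meaning. Let $\cap$ be intersection. Let $A\to B$ hold at $w$ if, for every role $r$ in the denotation of $A$, all $r$-successors of $w$ satisfy $B$; the points outside $\Delta$ have no successors.

On $\Delta$ every concept keeps its meaning. The laws of natural theories and the axioms of $\Sigma_1$ are valid, while $\kappa\cap U\leq V$ is not. So the last axiom of $\Sigma_1$ violates (\ref{beta}), and $\Sigma_1$ is incomplete by Theorem~\ref{main}.
\end{proof}

\section{Arbitrary type theories}\label{arbitrary}

Without a hypothesis such as (a), (b) or (c), $\beta$-soundness has to be weakened. An exact replacement is obtained by transcribing the combinatory description of $\lambda$-models \cite{Meyer} into conditions on the preorder.

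\begin{definition}[Closed relations]
An $(n+1)$-ary relation $R$ on types is \emph{closed} if $R(A_1,\dots,A_n,B)$ holds whenever
\[
\bigcap_{i\in I}(A^i_1\to\cdots\to A^i_n\to B^i)\leq A_1\to\cdots\to A_n\to B
\]
and $R(A^i_1,\dots,A^i_n,B^i)$ holds for all $i\in I$. We consider three relations:
\begin{itemize}
\item $\mathsf K(A_1,A_2,B)$ iff $A_1\leq B$;
\item $\mathsf S(A_1,A_2,A_3,B)$ iff $B\sim\Omega$, or $A_1\leq A_3\to C\to B$ for some $C$ such that $C\sim\Omega$ or $A_2\leq A_3\to C$;
\item $\mathsf E(A,B)$ iff $(\Omega\to\Omega)\cap\bigcap S\leq B$ for some finite set $S$ of arrows above $A$.
\end{itemize}
\end{definition}

\begin{theorem}[Completeness in general]\label{general}
A type theory is $*$-complete iff it is natural, satisfies $(c_*)$, and the relations $\mathsf K$, $\mathsf S$ and $\mathsf E$ are closed.
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction}, we must show that a natural theory induces a $\lambda$-model iff the three relations are closed. By Proposition~\ref{basic}(2), each of them has the form $B\in f(\up A_1,\dots,\up A_n)$. The respective functions $f$ are
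\[
(X,Y)\mapsto X,\qquad(X,Y,Z)\mapsto X\cdot Z\cdot(Y\cdot Z),\qquad X\mapsto\varepsilon(X).
\]
(For $\mathsf S$, note that $C\to B\sim\Omega$ implies $(\Omega\text{-}\eta)$, and hence $A_3\to C\to B\sim\Omega$.) Each $f$ is the interpretation of a term $M$ in variables $x_1,\dots,x_n$.

If $\F$ is a $\lambda$-model, then $B\in f(\up A_1,\dots,\up A_n)$ iff $A_1\to\cdots\to A_n\to B$ belongs to $\sem{\lambda x_1\ldots x_n.M}$. Since this is a filter, the relation is closed.

Conversely, let the relation be closed, and let $X$ be generated by the types $A_1\to\cdots\to A_n\to B$ with $B\in f(\up A_1,\dots,\up A_n)$. As $\Omega^n\to\Omega\in X$, applying $X$ to fewer than $n$ arguments yields a filter containing an arrow. So Proposition~\ref{basic}(2), closedness and continuity give $X\cdot Y_1\cdots Y_n=f(Y_1,\dots,Y_n)$ for all filters $Y_1,\dots,Y_n$. Call the three filters so obtained $k$, $s$ and $e$.

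By induction on $M$, $\sem M_\rho$ is the value of an applicative combination of $k$, $s$, $e$ and the free variables of $M$. Indeed, given such a combination for $M$, bracket abstraction yields one whose value $u$ satisfies $u\cdot X=\sem M_{\rho[x:=X]}$ for all $X$. Then $\sem{\lambda x.M}_\rho=\varepsilon(u)=e\cdot u$.

It remains to check that $\varepsilon(u)\cdot X=u\cdot X$. If $u$ contains an arrow, then $\varepsilon(u)$ and $u$ contain the same arrows. Otherwise $\varepsilon(u)=\up(\Omega\to\Omega)\subseteq k\cdot\bot$, so $\varepsilon(u)\cdot X=\bot=u\cdot X$.
\end{proof}

Naturality, $(c_s)$, $\beta$-soundness, and the closedness of $\mathsf K$ and $\mathsf S$ are each expressed by a set of first-order sentences. The relation $\mathsf E$, instead, refers to sets of arrows of unbounded size. We show that this cannot be circumvented, using a variant of the examples in \cite{CDHL,ABD04}.

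\begin{definition}
Let $J$ be a non-empty set of positive integers, and take the atoms $\Omega$, $\varphi$ and $\psi_j$ $(j\in J)$. Let $\sigma_j$ be the substitution which sends $\varphi$ to $\psi_j$ and every $\psi_l$ to $\Omega$. The theory $\Sigma_J$ is presented by $(\Omega\text{-}\eta)$ and the axioms $A\leq\sigma_jA$, for all types $A$ and all $j\in J$.
\end{definition}

\begin{lemma}\label{example}
\hfill
\begin{enumerate}
\item $\Sigma_J$ induces a $\lambda$-model, but it is not $\beta$-sound.
\item If $1,\dots,m\in J$, then $W_m=\bigcap_{j\leq m}(\psi_j\to\psi_j)$ is not equivalent to an intersection of fewer than $m$ arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
The type $\sigma_j\sigma_lA$ contains only the atom $\Omega$, so it is equivalent to $\Omega$. It follows by induction on derivations that $A\leq B$ implies $\sigma_jA\leq\sigma_jB$.

Call a continuous function $f$ \emph{equivariant} if $B\in f(\up A)$ implies $\sigma_jB\in f(\up\sigma_jA)$ for all $j$. If $f$ is equivariant and $\varphi\notin\Theta$, then $Q(f,\Theta)$ is closed under each $\sigma_j$ and respects the axioms. By Lemma~\ref{test}, equivariant functions are representable. Taking $f$ constantly $\bot$, we also see that every set of atoms which contains $\Omega$ and omits $\varphi$ is the set of atoms of some filter. Hence, for finite $L\subseteq J$,
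\begin{equation}\label{indep}
\textstyle\bigcap_{j\in L}\psi_j\not\leq\varphi,\qquad\text{and}\qquad\bigcap_{j\in L}\psi_j\leq\psi_l\text{ only if }l\in L .
\end{equation}

(1) Derivable typings are closed under $\sigma_j$, and so is every filter. By Proposition~\ref{basic}(3), definable functions are therefore equivariant. So $\Sigma_J$ induces a $\lambda$-model. The axiom $\varphi\to\varphi\leq\psi_j\to\psi_j$ violates (\ref{beta}), by (\ref{indep}).

(2) Suppose $W_m\sim\bigcap_{i\in I}(C_i\to D_i)$. Put
\[
f(X)=\up\{\psi_j\mid j\leq m,\ \psi_j\in X\},\qquad g(X)=\up\{D_i\mid C_i\in X\}.
\]
Each $\sigma_l$ sends all the types in the values of $f$ to types equivalent to $\Omega$, so $f$ is equivariant. Applying (\ref{rep}) to $W_m\leq C_i\to D_i$ gives $D_i\in f(\up C_i)$. In particular $\sigma_lD_i\sim\Omega$ for all $l$, so $g$ is equivariant too. For $l\leq m$, applying (\ref{rep}) to $\bigcap_{i\in I}(C_i\to D_i)\leq\psi_l\to\psi_l$ gives $\psi_l\in g(\up\psi_l)$. Together these yield
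\[
\bigcap\{\psi_j\mid j\leq m,\ \psi_l\leq C_i\leq\psi_j\text{ for some }i\in I\}\leq\psi_l .
\]
By (\ref{indep}), $C_i\sim\psi_l$ for some $i$. The $\psi_l$ are pairwise inequivalent, so $|I|\geq m$.
\end{proof}

The \emph{algebra} of a natural theory is its set of types modulo $\sim$, with the operations $\cap$, $\to$ and $\Omega$. By Proposition~\ref{reduction}, $i$-completeness and $s$-completeness depend only on this algebra. Conversely, every algebra which satisfies the laws of natural theories arises from a theory: take one atom for each element, and present the operation tables by pairs of inequalities.

\begin{remark}[Sharpness of boundedness]
Neither half of the boundedness condition in Theorem~\ref{main}(a) can be dropped. The theory $\Sigma_{\{1\}}$ is $i$-complete, is not $\beta$-sound, and has only three atoms. So it is not enough to bound the number of atoms $\psi$ in the shapes $(m,\psi)$. Presenting its algebra by operation tables gives a theory in which all these shapes have $m\leq1$. So it is not enough to bound $m$.
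\end{remark}

\begin{theorem}[Completeness is not first-order]\label{nonfo}
There are two countable natural theories with elementarily equivalent algebras, such that the first is $i$-complete and $s$-complete, while the second is neither.
\end{theorem}

\begin{proof}
The first theory is $\Sigma_J$, with $J$ the set of all positive integers. It is $i$-complete and $s$-complete by Lemma~\ref{example}(1) and Proposition~\ref{reduction}. Let $U=\varphi\to\varphi$. For $j\leq m$ we have
\[
U\to U\leq\sigma_jU\to\sigma_jU\leq W_m\to(\psi_j\to\psi_j),
\]
and so $U\to U\leq W_m\to W_m$.

For each $n$, being an intersection of $n$ arrows is a first-order property. By Lemma~\ref{example}(2) and compactness, the algebra of $\Sigma_J$ has a countable elementary extension with an element $W$ such that $U\to U\leq W\to W$ and $W$ is not a finite intersection of arrows. Let the second theory have this algebra. It is natural and satisfies $(\Omega\text{-}\eta)$.

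Since $U$ is an arrow, $\mathsf E(U,U)$ holds. If $\mathsf E$ were closed, then $\mathsf E(W,W)$ would hold, and $W$ would be a finite intersection of arrows. So the second theory is incomplete by Theorem~\ref{general}.
\end{proof}

\section{Related work and final remarks}\label{final}

Completeness for the simple semantics was proved for one theory in \cite{BCD}. It was extended in \cite{CDHL} to the extensions of that theory which induce $\lambda$-models. For the F-semantics, \cite{DM} gives a characterization in terms of typing judgments. The three side conditions, and the use of the filter structure in Proposition~\ref{reduction}, come from \cite{DHA}.

The link between $\beta$-soundness and the representability of all continuous functions goes back to \cite{CDHL}. In \cite{ABD06} the theories which induce $\lambda$-models are characterized by an inversion property of typings: $\Gamma\vdash\lambda x.M:A\to B$ must imply $\Gamma,x{:}A\vdash M:B$. This property is equivalent to subject reduction; see also \cite{BDS,DDGH}. Theorem~\ref{main} therefore shows that, under (a), (b) or (c), a natural theory has subject reduction iff it is $\beta$-sound. We are not aware of an earlier converse of this kind. It also shows that the examples of \cite{CDHL,ABD04} have no finite presentation.

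Theorem~\ref{general} is a routine consequence of the combinatory axioms for $\lambda$-models \cite{Meyer}, and conditions in the same spirit are considered in \cite{CDHL,Plotkin}. Its role here is to supply the criterion which Theorem~\ref{nonfo} shows cannot be made first-order. The idea of placing each type below a substitution instance of itself is taken from \cite{CDHL,ABD04}. What we add is the use of infinitely many substitutions to force large intersections of arrows. The lower bound in Theorem~\ref{exp} rests on \cite{BBL}.

We end with three questions which our results do not settle.

Theorem~\ref{main} covers arbitrary schemes when infinitely many atoms are not named in them. It also covers finitely many axiom schemes over any set of atoms, provided that on their left-hand sides no path ends in a metavariable, since the instances then form a bounded presentation. We do not know whether $\beta$-soundness is necessary for every theory given by finitely many axiom schemes over finitely many atoms. Theorem~\ref{general} does apply to such theories.

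For the F-semantics, Theorem~\ref{exp} gives only an upper bound. The theories used for the lower bound need not satisfy $(c_F)$, and we leave the exact complexity open.

Finally, we have dealt with models of the full $\lambda$-calculus. The tuples in Proposition~\ref{bounded} rely on erasing arbitrary arguments, so the restricted calculi considered in \cite{DHA} need a separate analysis.

\end{document}
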